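\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{On locally symmetric Hermitian manifolds of mixed type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact Hermitian manifolds whose Riemannian curvature is parallel. When the curvature is non-positive, an integral formula of Gauduchon shows that the de Rham factor of non-compact type is Hermitian symmetric and carries its standard complex structure. We prove that this holds with no assumption on the sign of the curvature. In particular, a compact locally symmetric Hermitian manifold with non-zero Euler number is K\"ahler. Along the way we show that on any complete real analytic Hermitian manifold, every orbit of a bounded Killing field extends to an entire holomorphic curve, whether or not the field preserves the complex structure.
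\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}\label{intro}

A strong condition on the curvature of a canonical connection usually leaves little freedom to a compact Hermitian manifold. For flat and K\"ahler-like connections this has been examined in \cite{YZ, KYZ, ZZ, LS, WYZ}, among other places. The condition considered here is that the Riemannian (Levi-Civita) connection $\nabla$ has parallel curvature $R$. In the language of Salamon \cite{Salamon}, we are looking for the {\em orthogonal complex structures} on a compact locally symmetric space.

The universal cover of such a space $(M,g)$ is a Riemannian product
$$ \tM = X\times D, \qquad X=N\times \R^k, $$
where $N$ and $D$ are symmetric spaces of compact and of non-compact type. Suppose first that only one kind of factor is present. If $\tM=N$ is {\em inner}, meaning that its isotropy group has full rank, then every orthogonal complex structure is parallel, by Burstall, Mu\v{s}karov, Grantcharov and Rawnsley \cite{BMGR}. This contains the non-existence theorem for the round $S^6$, for which see \cite{LeBrun}. The same conclusion holds if $\tM=D$, by Gauduchon \cite{Gauduchon}; see also \cite{HL}. Flat tori do carry non-parallel structures, found by Borisov, Salamon and Viaclovsky \cite{BSV}. These were classified by Khan, Yang and Zheng \cite{KYZ} in complex dimension three, and recently by Wang, Yau and Zheng \cite{WYZ} in general.

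Gauduchon's theorem rests on the inequality
\begin{equation}\label{eq:Gauduchon}
\int_M \sum_{i,j} \langle R(e_i,e_j)\overline{e}_j, \overline{e}_i\rangle \ \geq \ 0,
\end{equation}
which holds on every compact Hermitian manifold. Here $e$ is a local unitary frame, and $\langle R(u,v)v,u\rangle$ has the sign of the sectional curvature. A flat factor does no harm to this argument, but a factor of compact type destroys it. Indeed, the product $S^p\times H^q$ of space forms of curvature $\pm 1$ is conformal to an open subset of $\R^{p+q}$. For $p+q$ even it therefore has orthogonal complex structures which ignore the splitting, and for $p\geq q$ the integrand in \eqref{eq:Gauduchon} is non-negative. Topology cannot decide the matter either. If $Y$ is a closed oriented hyperbolic $3$-manifold, then $S^3\times Y$ is diffeomorphic to a quotient of $SL_2(\C)$, so it does admit complex structures.

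\begin{question}\label{q1}
Which symmetric spaces $D$ of non-compact type occur in a compact locally symmetric Hermitian manifold, and how can the complex structure mix $D$ with the other factors?
\end{question}

For quotients of $S^2\times H^2$ the answer is contained in Pontecorvo's classification of conformally flat Hermitian surfaces \cite{Pontecorvo}. In higher dimensions we know of no published answer when $N$ is present. The purpose of this article is to answer Question \ref{q1} in general.

Following \cite{BSV}, let us say that an orthogonal almost complex structure on $X\times D$ is {\em warped} if along $X\times\{y\}$ it equals $J_y\oplus J_D$, where
\begin{enumerate}
\item $J_D$ is a parallel complex structure on $D$, so that $D$ is Hermitian symmetric;
\item each $J_y$ is an orthogonal complex structure on $X$;
\item $J_y$ is holomorphic in $y$, that is, $\partial_{J_Du}J_y=J_y\,\partial_uJ_y$ for all $u\in T_yD$.
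\end{enumerate}

\begin{theorem}\label{thm1}
Let $(M,g)$ be a compact locally symmetric space, with universal cover $X\times D$ as above. An orthogonal almost complex structure on $M$ is integrable if and only if its lift to $X\times D$ is warped. In particular, if $g$ is Hermitian, then $D$ is Hermitian symmetric and the projection $\tM\to D$ is holomorphic.
\end{theorem}

Nothing is assumed about the scales of the factors or about the action of $\pi_1(M)$. For instance, the product of a closed hyperbolic manifold of dimension at least three with a compact symmetric space never admits an orthogonal complex structure. The theorem reduces the mixed case to the non-negatively curved fiber $X$. We make no attempt here to list the structures on $X$ itself. When $X$ is inner they are given by \cite{BMGR}, and we obtain the following.

\begin{theorem}\label{thm2}
Let $(M,g)$ be a compact Hermitian manifold with $\nabla R=0$. If the Euler number of $M$ is not zero, then $g$ is K\"ahler.
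\end{theorem}

\begin{remark}
The assumption on the Euler number is needed, as the product of a Hopf surface with a curve of genus two shows. The examples $S^p\times H^q$ show that compactness cannot be replaced by completeness in Theorem \ref{thm1}.
\end{remark}

One step in the proof does not use local symmetry, and may be of independent interest.

\begin{theorem}\label{thm3}
Let $(M,g,J)$ be a Hermitian manifold whose Riemannian metric is complete and real analytic, and let $\xi$ be a Killing field of bounded length. Then every integral curve $\R\to M$ of $\xi$ extends to a holomorphic map $\C\to (M,J)$.
\end{theorem}

The field $\xi$ is not required to preserve $J$. Thus a real analytic Hermitian metric on a compact Kobayashi hyperbolic manifold always has finite isometry group.

Our argument may be compared with the method of Zhao and Zheng \cite{ZZ}, which develops that of \cite{YZ}. They use a curvature symmetry to express the derivatives of the Chern torsion $T$ quadratically in $T$, and so turn a rigidity problem into algebra. For the Riemannian connection the identity in question is
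\begin{equation}\label{eq:Riccati}
T^k_{ij;\ell}=\sum_q T^q_{ij}T^k_{q\ell}+R_{ij\ell\overline{k}}\,,
\end{equation}
in the notation of \cite[Section 2]{KYZ}. The K\"ahler-like condition removes the last term. When $\nabla R=0$ that term survives, but it is parallel in the $(1,0)$ directions, so \eqref{eq:Riccati} is still a closed Riccati system. This system also has an integrated form. The bundle $T^{0,1}$ generates a totally geodesic foliation of the complexified manifold, and the torsion is recorded by a {\em meromorphic} family of subspaces of the Lie algebra of Killing fields.

We then study this family along the fibers of the algebraic reduction of $M$. For each irreducible factor of $D$ there are two possibilities. Either $J$ commutes with its holonomy, or the corresponding representation of $\pi_1(M)$ comes from a projective manifold. In both cases we obtain bounded holomorphic functions on $\tM$, and Theorem \ref{thm3} shows that they are constant along $X$.

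Several ideas are borrowed. The complex space $Z$ of Section \ref{plaques} is a version of the twistor spaces of \cite{OR, BMGR}, and intersections with twistor fibers are also exploited in \cite{BSV}. The principle that a holomorphic geometric structure is locally homogeneous along the fibers of the algebraic reduction is due to Dumitrescu \cite{Dumitrescu}, building on Gromov \cite{Gromov}. The results on harmonic maps that we need are recalled in Section \ref{proofs}.

We expect that the symmetry of $X$ is not essential.

\begin{conjecture}
If a symmetric space $D$ of non-compact type is a de Rham factor of the universal cover of a compact Hermitian manifold, then $D$ is Hermitian symmetric and the projection to $D$ is holomorphic.
\end{conjecture}

\vspace{0.3cm}

\section{Null plaques and bounded Killing fields}\label{plaques}

All manifolds are connected unless we say otherwise. Recall that an orthogonal almost complex structure $J$ is integrable if and only if
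\begin{equation}\label{eq:int}
\nabla_{Ju}J=J\,\nabla_uJ
\end{equation}
for all tangent vectors $u$. Equivalently, $\nabla_{V}W$ has type $(0,1)$ whenever $V$ and $W$ do.

In this section $(M,g,J)$ is a Hermitian manifold of complex dimension $n$, not necessarily compact, and $g$ is real analytic. Let $M^{\C}$ be a complexification of the underlying real manifold, on which $g$ extends to a holomorphic Riemannian metric. Its holomorphic tangent space at $x\in M$ is $T_xM\otimes\C$. By a {\em plaque} we mean a connected, locally closed, $n$-dimensional complex submanifold of $M^{\C}$ which is totally geodesic and on which $g$ vanishes identically.

\begin{lemma}\label{lemma1}
The tensor $J$ is real analytic. Each point of $M$ has a neighborhood $U$ in $M^{\C}$ and a holomorphic submersion $\pi:U\to (U\cap M,J)$, equal to the identity on $U\cap M$, whose fibers $S_x=\pi^{-1}(x)$ are plaques with $T_xS_x=T^{0,1}_x$.
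\end{lemma}

\begin{proof}
Take the divergence of \eqref{eq:int}, using a real orthonormal frame $\{\varepsilon_a\}$. The second order term on the left is $\sum_a\nabla^2_{\varepsilon_a,J\varepsilon_a}J=\frac12\sum_a[R(\varepsilon_a,J\varepsilon_a),J]$, and the one on the right is $J\Delta J$. So $\Delta J$ is an analytic function of $(x,J,\nabla J)$, and $J$ is analytic by elliptic regularity \cite{Morrey}.

Hence $T^{0,1}$ extends to a holomorphic distribution near $M$. By analytic continuation this distribution is null and is preserved by covariant differentiation along itself. It is therefore integrable, and its local leaves are plaques. The projection to the local leaf space annihilates $T^{0,1}$, so its restriction to $M$ is a $J$-holomorphic chart. This gives $\pi$.
\end{proof}

Let $\mathcal Z$ be the set of all tangent planes of plaques. A null $n$-plane $E$ belongs to $\mathcal Z$ exactly when all Taylor coefficients at the origin of the second fundamental form of $\exp(E)$ vanish. Thus $\mathcal Z$ is a closed analytic subset of the Grassmann bundle of $M^{\C}$. Denote by
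$$ p:Z\longrightarrow M $$
the part of $\mathcal Z$ lying over $M$. The map $p$ is proper. Each $z\in Z$ is the $(0,1)$ space of an orthogonal complex structure $J_z$ on $T_{p(z)}M$, so its plaque is transverse to $M$.

Given $z_0\in Z$, choose holomorphic coordinates $(w,t)\in\C^n\times\C^n$ centered at $p(z_0)$ in which its plaque is $\{w=0\}$. Every nearby plaque meets each of $M$ and $\{t=0\}$ in exactly one point near the origin. Sliding along plaques therefore identifies a neighborhood of $z_0$ in $Z$ with an open subset of the analytic set $\mathcal Z|_{\{t=0\}}$. Sliding between two complex transversals is holomorphic, because the exponential map is. In this way $Z$ becomes a reduced complex space, possibly disconnected, with the following properties.
\begin{itemize}
\item[(a)] Each fiber $p^{-1}(y)$ is a subvariety of the Grassmannian of $T_yM\otimes\C$, with its usual complex structure.
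\item[(b)] The section $s:(M,J)\to Z$ given by $s(x)=T^{0,1}_x$ is holomorphic, by Lemma \ref{lemma1}.
\item[(c)] For $z$ near $z_0$, the plaque of $z$ is a graph $w=\psi(z,t)$ with $\psi$ holomorphic. Put $\Pi(z,y)=w(y)-\psi(z,t(y))$. For $y\in M$ near $p(z_0)$ we have $p(z)=y$ if and only if $\Pi(z,y)=0$. The differential of $\Pi(z_0,\cdot)$ is a complex linear isomorphism $(T_{p(z_0)}M,J_{z_0})\to\C^n$.
\end{itemize}

\begin{lemma}\label{lemma2}
Suppose that $g$ is complete and that $\xi$ is a bounded Killing field. Then there is a holomorphic action $\varphi_\tau$, $\tau\in\C$, on $Z$ which covers the flow of $\xi$ for real $\tau$, and
\begin{equation}\label{eq:speed}
\operatorname{dist}\big(p(\varphi_\tau z),\,p(z)\big)\leq |\tau|\,\sup|\xi| .
\end{equation}
\end{lemma}

\begin{proof}
The field $\xi$ is analytic, so it extends to a holomorphic Killing field near $M$. Its local complex flow sends plaques to plaques, and so defines a local holomorphic action of $\C$ on $Z$. Let $\tau=\alpha+\sqrt{-1}\beta$. At $r=0$, the velocity of $r\mapsto p(\varphi_{r\tau}z)$ is the real vector congruent to $\tau\xi$ modulo the plane $z$. This is $\alpha\xi+\beta J_z\xi$, of length $|\tau||\xi|$. Since $g$ is complete and $p$ is proper, no trajectory leaves all compact sets in finite time. Hence the action is global and satisfies \eqref{eq:speed}.
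\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
For $\tau\in\C$ consider the holomorphic injection $s_\tau=\varphi_{-\tau}\circ s$ and the continuous map
$$ F_\tau=p\circ s_\tau:M\longrightarrow M. $$
By \eqref{eq:speed}, $F_\tau$ is properly homotopic to the identity, so it has degree one. Fix $y\in M$. By (c), the compact set $F_\tau^{-1}(y)$ is locally the zero set of the holomorphic map $x\mapsto\Pi(s_\tau(x),y)$.

Suppose that this set has an irreducible component $C$ of dimension $d>0$. Let $\kappa\in H^2(Z;\R)$ be the first Chern class of the dual of the tautological bundle. By (a), $s_\tau$ maps $C$ holomorphically and injectively into a Grassmannian, on which $\kappa$ is a K\"ahler class. Hence $\langle s_\tau^*\kappa^d,[C]\rangle>0$, and $[C]\neq0$ in $H_{2d}(M;\R)$. But $F_\tau$ is homotopic to the identity and collapses $C$ to a point, so $[C]=0$. This contradiction shows that $F_\tau^{-1}(y)$ is finite.

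Let $x_0\in F_\tau^{-1}(y)$. Since $\Pi(s_\tau(x),F_\tau(x))=0$, Taylor's formula in a real chart around $y$ gives
$$ \Pi(s_\tau(x),y)=A(x)\,\big(y-F_\tau(x)\big) $$
for $x$ near $x_0$, where $A$ is continuous and $A(x_0)$ is the isomorphism in (c). By continuity in $\tau$, the structure $J_{s_\tau(x_0)}$ defines the same orientation as $J$, so $A(x_0)$ preserves orientation. The local degree of $F_\tau$ at $x_0$ therefore equals the multiplicity of $x_0$ as a zero of the holomorphic map $\Pi(s_\tau(\cdot),y)$. This multiplicity is positive, and it equals one only if the zero is non-degenerate.

The local degrees add up to one. Hence $F_\tau^{-1}(y)$ is a single point $c(\tau)$, and the zero there is non-degenerate. As $\Pi(s_\tau(x),y)$ is holomorphic in $(\tau,x)$, the implicit function theorem shows that $c:\C\to(M,J)$ is holomorphic. For real $\tau$ the map $F_\tau$ is the flow of $\xi$ at time $-\tau$, so $c|_{\R}$ is the integral curve of $\xi$ through $y$.
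\end{proof}

\vspace{0.3cm}

\section{Killing fields along the algebraic reduction}\label{reduction}

From now on $(M,g,J)$ is a compact Hermitian manifold with $\nabla R=0$. Write $M=\Gamma\backslash\tM$ with $\tM=N\times\R^k\times D$, and let $D=D_1\times\cdots\times D_m$ be the decomposition into irreducible factors. Let $G_N$ and $G_i$ be the identity components of the isometry groups of $N$ and $D_i$, and put
$$ G_D=G_1\times\cdots\times G_m,\qquad G=G_N\times\R^k\times G_D . $$

We are free to replace $M$ by a finite cover. By Eberlein \cite{Eberlein}, a torsion-free cocompact lattice of isometries of $\R^k\times D$ contains a normal subgroup of rank $k$ consisting of translations of $\R^k$, and it projects to a discrete group of isometries of $D$. By Selberg's lemma, a finitely generated linear group is virtually torsion-free. We may therefore assume the following.
\begin{itemize}
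\item $\Gamma\subset G$, and its image $\Gamma_D$ in $G_D$ is a cocompact lattice.
\item Each projection $\rho_i:\Gamma\to G_i$ has torsion-free image. If $D_i$ is the hyperbolic plane, this image lifts to $SL_2(\R)$.
\end{itemize}

Let $\G=\G_N\times\C^k\times\G_1\times\cdots\times\G_m$ be the complexification of $G$. It is a connected linear algebraic group, and each $\G_i$ is a product of one or two simple adjoint groups. Denote by $\fg$ and $\fg_i$ the Lie algebras of $\G$ and $\G_i$. For $\tM^{\C}$ we take the complexified symmetric space, on which $\fg$ acts by holomorphic Killing fields. The geodesic symmetry at $x\in \tM^{\C}$ induces an involution $\theta_x$ of $\fg$, with eigenspaces
$$ \fg=\fk_x\oplus\fp_x . $$
Here $\fk_x$ consists of the fields vanishing at $x$, and $\fp_x$ is identified with the tangent space.

For a plaque $S$, let $\fe(S)\subset\fg$ be the subalgebra of fields tangent to $S$. Since $S$ is totally geodesic, $\fe(S)$ is stable under $\theta_x$ and $\fe(S)\cap\fp_x=T_xS$, for every $x\in S$. In particular $S$ is a local orbit of $\fe(S)$. With $\pi$ and $S_x$ as in Lemma \ref{lemma1}, define for $x\in\tM$
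$$ \fe_x=\fe(S_x),\qquad \ff_x=\{\zeta\in\fg \mid d\pi(\zeta)\text{ is constant along }S_x\}. $$
Clearly $\fe_x\subset\ff_x$.

By a {\em meromorphic family} we mean a $\Gamma$-equivariant meromorphic map from $(\tM,J)$ to a Grassmannian of $\fg$. A point of $\tM$ is {\em general} if it lies outside the preimage of a suitable proper analytic subset of $M$.

\begin{lemma}\label{lemma3}
At general points, $\fe_x$ and $\ff_x$ are the values of meromorphic families $\fe$ and $\ff$. For every $x\in\tM$ the following hold, where $\fn_x$ is the normalizer of $\fe_x$ in $\fg$.
\begin{enumerate}
\item $\ff_x\cap\fk_x=\fe_x\cap\fk_x=\{\zeta\in\fk_x\mid [\zeta,T_x^{0,1}]\subset T_x^{0,1}\}$.
\item $[\fn_x,\fn_x]\subset\fe_x$.
\item Let $\nu\in\fp_x$ be small, and let $S$ be a plaque through $x'=\exp(\nu)x$ with $\fe(S)=\fe_x$. Then $\nu\in\fn_x$, and $S$ coincides with $\exp(\nu)S_x$ near $x'$.
\end{enumerate}
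\end{lemma}

\begin{proof}
Choose holomorphic coordinates $(x,t)$ on $\tM^{\C}$ with $\pi(x,t)=x$, and expand $d\pi(\zeta)=\sum_I\zeta_I(x)t^I$. The coefficients are holomorphic in $x$ and linear in $\zeta$. The space $\fe_x$ is defined by the vanishing of all of them, and $\ff_x$ by the vanishing of those with $I\neq0$. Hence their dimensions are constant outside a proper analytic subset, and Cramer's rule gives the first assertion.

A field in $\ff_x$ which vanishes at $x$ has $d\pi(\zeta)=0$ along $S_x$, so it lies in $\fe_x$. A field in $\fk_x$ is tangent to $\exp_x(T^{0,1}_x)$ exactly when it preserves $T^{0,1}_x$. This proves (1).

The algebra $\fn_x$ is stable under $\theta_x$. Any element of $\fn_x\cap\fk_x$ preserves $\fe_x\cap\fp_x=T_x^{0,1}$, so it lies in $\fe_x$ by (1). Thus $\theta_x$ induces the automorphism $-1$ of the Lie algebra $\fn_x/\fe_x$, which must then be abelian. This proves (2).

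In (3), both $\theta_x$ and $\theta_{x'}$ preserve $\fe_x$. So does $\theta_{x'}\theta_x=\exp(2\operatorname{ad}\nu)$, and hence also its logarithm. Thus $\nu\in\fn_x$. Now $S$ and $\exp(\nu)S_x$ are both local orbits of $\fe_x$ through $x'$.
\end{proof}

\begin{remark}
Normal Jacobi fields along a plaque are determined by their $1$-jets. It follows that $\zeta\in\ff_x$ if and only if
$\langle\nabla_{\overline{e}_i}\zeta,\overline{e}_j\rangle=\sum_k\overline{T^k_{ij}}\,\langle\zeta,\overline{e}_k\rangle$ at $x$.
So $\ff$ is cut out by the torsion, and its meromorphicity is the integrated form of \eqref{eq:Riccati} mentioned in Section \ref{intro}. We will not need this formula.
\end{remark}

Recall the {\em algebraic reduction} of $M$ \cite{Ueno}. It consists of a modification $\mu:\widehat M\to M$ with $\widehat M$ smooth, and a holomorphic surjection $a:\widehat M\to B$ with connected fibers onto a projective manifold, possibly a point, such that every meromorphic function on $M$ comes from $B$. We have $\pi_1(\widehat M)=\Gamma$, and we also write $a$ for the induced meromorphic map on $\tM$.

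Over the set $B^\circ$ of its regular values, $a$ is a smooth fiber bundle, and $\pi_1(a^{-1}(B^\circ))\to\Gamma$ is onto. So the fundamental group of a regular fiber maps onto a normal subgroup
$$ \Lambda\subset\Gamma, $$
which is independent of the fiber.

\begin{lemma}\label{lemma4}
If $\rho_i(\Lambda)\neq\{1\}$, then the Zariski closure $\overline\Lambda$ of $\Lambda$ in $\G$ contains $\G_i$.
\end{lemma}

\begin{proof}
By Borel's density theorem, the Lie algebra of the real Zariski closure of $\Gamma$ maps onto that of $G_D$. This surjection splits by Levi's theorem. The splitting has no component in the Lie algebra of $G_N\times\R^k$, because $G_D$ is semisimple without compact factors. So $G_D$ lies in the Zariski closure of $\Gamma$, and therefore normalizes $\overline\Lambda$.

Take $\lambda\in\Lambda$ with $\rho_i(\lambda)\neq1$. Its commutators with elements of $G_i$ lie in $\overline\Lambda\cap G_i$, and are not all trivial. Thus $\overline\Lambda\cap G_i$ is a non-trivial closed normal subgroup of the centerless simple group $G_i$. Hence it equals $G_i$, which is Zariski dense in $\G_i$.
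\end{proof}

A finite list $\sigma$ of meromorphic families is a meromorphic map from $\tM$ to a product of Grassmannians, on which $\G$ acts algebraically.

\begin{lemma}\label{lemma5}
For any such list $\sigma$, if $x$ and $x'$ are general points with $a(x)=a(x')$, then $\sigma(x)$ and $\sigma(x')$ lie in the same $\G$-orbit.
\end{lemma}

\begin{proof}
The Zariski closure $W$ of $\G\cdot\sigma(\tM)$ is an irreducible $\G$-variety. By Rosenlicht's theorem \cite{Rosenlicht}, it has a dense invariant Zariski open subset $W^\circ$ on which the orbits are separated by finitely many invariant regular functions. By the definition of $W$, the map $\sigma$ sends general points into $W^\circ$. The pullbacks of these functions are $\Gamma$-invariant meromorphic functions on $\tM$, so they come from $B$.
\end{proof}

For a general point $x$, put
$$ \fh^\sigma_x=\{\zeta\in\fg\mid \zeta\cdot\sigma(x)=d\sigma(v)\ \text{ for some } v\in\ker da_x\}. $$
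This is the projection to $\fg$ of the solution space of linear equations in $(\zeta,v)$ with meromorphic coefficients. Hence $\fh^\sigma$ is again a meromorphic family.

\begin{lemma}\label{lemma6}
There is a list $\sigma$ which has $\fe$, $\ff$ and $\fh^\sigma$ among its members.
\end{lemma}

\begin{proof}
Among the lists containing $\fe$ and $\ff$, choose $\sigma'$ so that the stabilizer of $\sigma'(x)$ in $\fg$ has the least possible dimension for general $x$. Let $\sigma=(\sigma',\fh^{\sigma'})$. By minimality, $\sigma(x)$ and $\sigma'(x)$ have the same stabilizer in $\fg$ for general $x$.

Clearly $\fh^\sigma\subset\fh^{\sigma'}$. Conversely, let $\zeta\cdot\sigma'(x)=d\sigma'(v)$ with $v\in\ker da_x$. By Lemma \ref{lemma5}, $d\sigma(v)=\zeta_1\cdot\sigma(x)$ for some $\zeta_1\in\fg$. Then $\zeta-\zeta_1$ stabilizes $\sigma'(x)$, hence also $\sigma(x)$, and so $\zeta\in\fh_x^\sigma$. Thus $\fh^\sigma=\fh^{\sigma'}$, which is a member of $\sigma$.
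\end{proof}

We now come to the main step.

\begin{proposition}\label{prop1}
If $\rho_i(\Lambda)\neq\{1\}$, then $J$ preserves $TD_i$ and restricts there to a parallel complex structure of $D_i$.
\end{proposition}

\begin{proof}
Take $\sigma$ as in Lemma \ref{lemma6}, and write $\fh=\fh^\sigma$. Fix a proper analytic subset of $M$ outside which $\mu$ is an isomorphism, $a$ takes values in $B^\circ$, and all the above statements about general points hold. Let $x_0$ be a general point, and let $L$ be the connected component of $x_0$ in the set of general points $x$ with $a(x)=a(x_0)$. The complement of a proper analytic subset in a regular fiber is connected, and its fundamental group maps onto that of the fiber. Hence the complex manifold $L$ is invariant under $\Lambda$.

We use the subscript $0$ for values at $x_0$, and denote by $\mathbf I$ the stabilizer of $\sigma_0$ in $\G$. By Lemma \ref{lemma5},
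$$ P=\{(x,u)\in L\times\G\mid \sigma(x)=u\cdot\sigma_0\} $$
is a principal $\mathbf I$-bundle over $L$, possibly disconnected. On $P$ we have
\begin{equation}\label{eq:frame}
\fe_x=\Ad(u)\fe_0,\qquad \ff_x=\Ad(u)\ff_0,\qquad \fh_x=\Ad(u)\fh_0 .
\end{equation}
By the definition of $\fh$, the form $du\,u^{-1}$ maps $T_{(x,u)}P$ onto $\fh_x$. So the form $\phi=u^{-1}du$ maps every tangent space of $P$ onto $\fh_0$. The Maurer--Cartan equation
\begin{equation}\label{eq:MC}
d\phi(v,v')=-[\phi(v),\phi(v')]
\end{equation}
then shows that $\fh_0$ is a subalgebra. Let $\mathbf H\subset\G$ be the corresponding connected Lie subgroup.

\smallskip
\noindent{\bf Claim 1.} $\fg_i\subset\fh_0$.
\smallskip

The component of $P$ through $(x_0,1)$ maps onto $L$, and on it $u$ takes values in $\mathbf H$. For $\lambda\in\Lambda$ we get $\lambda\sigma_0=\sigma(\lambda x_0)\in\mathbf H\sigma_0$, that is,
$$ \Lambda\subset\mathbf H\,\mathbf I . $$
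Both $\mathbf H$ and $\mathbf I$ normalize $\fh_0$, the latter because $\fh_0$ is a member of $\sigma_0$. So $\Lambda$ normalizes $\fh_0$, and by Lemma \ref{lemma4} so does $\G_i$.

Let $\G'$ be a simple factor of $\G_i$, with Lie algebra $\fg'$. Suppose that $\fh_0$ has zero projection to $\fg'$. Then $\mathbf H$ has trivial image in $\G'$. The algebraic group $\mathbf I$ has finitely many components, and its Lie algebra lies in $\fh_0$, so its image in $\G'$ is finite. Thus $\Lambda$ has finite image in $\G'$, contrary to Lemma \ref{lemma4}. Therefore $[\fg',\fh_0]\neq0$. This space is contained in $\fg'\cap\fh_0$, which is an ideal of $\fg'$. So $\fg'\subset\fh_0$, and Claim 1 follows.

\smallskip
\noindent{\bf Claim 2.} $[\fh_0,\fh_0]\subset\ff_0$.
\smallskip

We work near $(x_0,1)\in P$. Choose a local holomorphic section $\iota$ of $\pi$ with $\iota(x_0)=x_0$, and define a holomorphic map $\nu$ from $P$ to $\fp_0$ by
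$$ u^{-1}\iota(x)=b\,x_0,\qquad b=\exp(\nu). $$
The plaque $u^{-1}S_x$ passes through $bx_0$, and $\fe(u^{-1}S_x)=\fe_0$ by \eqref{eq:frame}. By Lemma \ref{lemma3}(3), $\nu$ takes values in $\fn_0$, and
$$ \pi(u\,b\,q)=x\qquad\text{for all } q\in S_{x_0} \text{ near } x_0. $$
Differentiate this in the direction $v\in T_{(x,u)}P$. The Killing field $\zeta=d(ub)(v)\,(ub)^{-1}$ satisfies $d\pi(\zeta)=dx(v)$ at every point $ubq$. Hence $\zeta\in\ff_x$. Applying $\Ad(u^{-1})$ and using \eqref{eq:frame}, we find that the $1$-form
$$ \phi+db\,b^{-1} $$
takes values in $\ff_0$.

Let $\ell$ be any linear form on $\fg$ which vanishes on $\ff_0$. Then $\ell(\phi)=-\ell(db\,b^{-1})$. The form $db\,b^{-1}$ takes values in $\fn_0$, so its exterior derivative takes values in $[\fn_0,\fn_0]$. By Lemma \ref{lemma3}(2) this space lies in $\fe_0\subset\ff_0$. Hence $\ell(\phi)$ is closed, and \eqref{eq:MC} shows that $\ell$ vanishes on $[\fh_0,\fh_0]$. This proves Claim 2.

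\smallskip
The two claims give $\fg_i=[\fg_i,\fg_i]\subset\ff_0$. By Lemma \ref{lemma3}(1), the isotropy algebra $\fg_i\cap\fk_0$ of $D_i$ preserves $T^{0,1}_{x_0}$. So its real form commutes with $J$ at $x_0$. General points are dense, hence the same is true everywhere. The images of the elements of this algebra span $TD_i$, so $J$ preserves $TD_i$, and its restriction is invariant under the holonomy of $D_i$. An irreducible symmetric space has at most two such complex structures, and they are parallel. By continuity $J|_{TD_i}$ is one of them on all of $\tM$.
\end{proof}

\vspace{0.3cm}

\section{Rigidity of the non-compact factor}\label{proofs}

For the factors not covered by Proposition \ref{prop1} we need three known results. Let $B$ be a projective manifold with universal cover $\widetilde B$, and let $\rho:\pi_1(B)\to G_i$ have Zariski dense image.
\begin{itemize}
\item[(H1)] There is a $\rho$-equivariant harmonic map $f:\widetilde B\to D_i$ (Corlette \cite{Corlette}).
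\item[(H2)] If $D_i$ is not the hyperbolic plane and $df$ is surjective at some point, then $D_i$ is Hermitian symmetric and $f$ is holomorphic for one of its two invariant complex structures (Siu, Sampson, Carlson and Toledo; see \cite{CT} and \cite[Chapter 6]{ABCKT}).
\item[(H3)] Suppose that $D_i$ is the hyperbolic plane and $\rho$ lifts to $SL_2(\R)$. Then either $\rho$ factors through a holomorphic map from $B$ to a compact orbifold curve, or the lift is rigid and is therefore the monodromy of a polarized complex variation of Hodge structure (Simpson \cite{Simpson}, Corlette and Simpson \cite{CS}).
\end{itemize}

\begin{lemma}\label{lemma7}
For each $i$ there are a bounded domain $\Omega_i$ of the same real dimension as $D_i$, a holomorphic map $h_i:\tM\to\Omega_i$, and a smooth map $v_i:\Omega_i\to D_i$, such that $v_i\circ h_i$ is $\rho_i$-equivariant.
\end{lemma}

\begin{proof}
If $\rho_i(\Lambda)\neq\{1\}$, then by Proposition \ref{prop1} we may take for $\Omega_i$ the bounded symmetric domain $D_i$, for $h_i$ the projection, and for $v_i$ the identity.

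Assume that $\rho_i(\Lambda)=\{1\}$. Then $\rho_i$ induces a representation of $\pi_1(B^\circ)$. The kernel of $\pi_1(B^\circ)\to\pi_1(B)$ is normally generated by small loops around the prime divisors contained in $B\setminus B^\circ$. Given such a divisor, take a small holomorphic disc in $\widehat M$ whose center lies over a general point of it, and whose other points lie over $B^\circ$. The boundary of this disc is trivial in $\Gamma$, and it projects to a positive power of the small loop. Since $\rho_i(\Gamma)$ is torsion-free, the loop has trivial image. Hence $\rho_i=\rho\circ a_*$ for a representation $\rho$ of $\pi_1(B)$, whose image is Zariski dense in $G_i$.

It is enough to construct $h_i$ on $\widetilde B$. Indeed, its pullback to the universal cover of $\widehat M$ is constant on the compact connected fibers of the modification, and so descends to $\tM$.

Suppose that $D_i$ is not the hyperbolic plane, and take $f$ from (H1). The map $f\circ a$ and the projection to $D_i$ are two $\rho_i$-equivariant maps on the universal cover of $\widehat M$. They are equivariantly homotopic along geodesics, so they pull the volume form of $D_i$ back to cohomologous forms on $\widehat M$. For the projection we get the pullback by $\mu$ of a non-zero parallel form on $M$. This is not exact, since $\mu$ has degree one. Hence $df$ is surjective somewhere. By (H2) we may take $\Omega_i=D_i$, $h_i=f$, and $v_i$ the identity.

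Suppose finally that $D_i$ is the hyperbolic plane, and apply (H3). In the first case the orbifold curve is hyperbolic, because $\rho$ has Zariski dense image. Take for $\Omega_i$ its universal cover, and for $h_i$ the lifted map. The image of $\pi_1(B)$ acts properly on this disc, and its finite subgroups act trivially on the contractible space $D_i$. So a smooth equivariant map $v_i$ exists. In the second case the polarization has signature $(1,1)$, and the period map is an equivariant holomorphic map to the disc $D_i$, with one of its two orientations. We take it for $h_i$, with $v_i$ the identity.
\end{proof}

The last ingredient is the theorem of Gauduchon \cite{Gauduchon} quoted in Section \ref{intro}. We recall how it follows from \eqref{eq:Gauduchon}.

\begin{lemma}\label{lemma8}
Every orthogonal complex structure on $\Gamma_D\backslash D$ is parallel.
\end{lemma}

\begin{proof}
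The curvature operator of $D$ is non-positive, so \eqref{eq:Gauduchon} forces $R(e_i,e_j)=0$ for all $i,j$. By pair symmetry, $\langle R(u,v)e_i,e_j\rangle=0$ for all real $u,v$, which says that $R(u,v)$ commutes with the complex structure. These endomorphisms span the holonomy algebra, and we conclude as at the end of the proof of Proposition \ref{prop1}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Consider first a structure of the form $J=J_y\oplus J_D$, with $J_D$ parallel. For $u\in TX$, equation \eqref{eq:int} says that $J_y$ is integrable. For $u\in TD$, it says that $J_y$ is holomorphic in $y$. So warped structures are integrable, and it remains to show that an integrable $J$ preserves $TD$ and is parallel there. We may assume that $D$ is not a point.

Let $\Omega=\prod_i\Omega_i$, and let $h:\tM\to\Omega$ and $v:\Omega\to D$ be the maps with components $h_i$ and $v_i$ from Lemma \ref{lemma7}. The Killing fields coming from $G_N\times\R^k$ have bounded length on $\tM$. By Theorem \ref{thm3} their integral curves extend to entire curves, and the bounded holomorphic map $h$ is constant on these by Liouville's theorem. Since $G_N\times\R^k$ is connected and transitive on $X$, we conclude that $h(x,y)=h(y)$ depends only on $y\in D$.

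The map $v\circ h:D\to D$ commutes with $\Gamma_D$. It thus induces a self-map of the compact manifold $\Gamma_D\backslash D$ which is homotopic to the identity, and so has full rank somewhere. Therefore $dh:T_yD\to T_{h(y)}\Omega$ is an isomorphism for some $y$. As $h$ is real analytic by Lemma \ref{lemma1}, this holds for all $y$ in a dense open set $D^\circ\subset D$.

On $X\times D^\circ$ we have $TX=\ker dh$, which is $J$-invariant. Its orthogonal complement $TD$ is then $J$-invariant too. Moreover $J|_{TD}$ is the pullback by $dh$ of the complex structure of $\Omega$, so it does not depend on $x\in X$. By continuity both facts hold on all of $\tM$.

Thus $J_D=J|_{TD}$ is an orthogonal almost complex structure on $D$, invariant under $\Gamma_D$. It is integrable, because $\{x\}\times D$ is a complex submanifold of $\tM$. By Lemma \ref{lemma8} it is parallel. This completes the proof of Theorem \ref{thm1}.
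\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
The Euler form of $\tM$ is the product of the Euler forms of its factors, and each of these is a constant multiple of the volume form. So if $\chi(M)\neq0$, then $k=0$ and $\chi(N)\neq0$. The latter means that $N$ is inner. By Theorem \ref{thm1} we have $J=J_y\oplus J_D$, where $J_D$ is parallel and each $J_y$ is an orthogonal complex structure on $N$. By \cite{BMGR}, $N$ is Hermitian symmetric and $J_y$ is one of its finitely many invariant complex structures. Hence $J_y$ is independent of $y$, and $\nabla J=0$.
\end{proof}

\vspace{0.3cm}

\begin{thebibliography}{99}

\bibitem{ABCKT} J. Amor\'os, M. Burger, K. Corlette, D. Kotschick, and D. Toledo, \emph{Fundamental groups of compact K\"ahler manifolds,} Math. Surveys Monogr. 44, Amer. Math. Soc., 1996.

\bibitem{BSV} L. Borisov, S. Salamon, and J. Viaclovsky, \emph{Twistor geometry and warped product orthogonal complex structures,} Duke Math. J. 156 (2011), 125--166.

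\bibitem{BMGR} F. Burstall, O. Mu\v{s}karov, G. Grantcharov, and J. Rawnsley, \emph{Hermitian structures on Hermitian symmetric spaces,} J. Geom. Phys. 10 (1993), 245--249.

\bibitem{CT} J. Carlson and D. Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces,} Publ. Math. IH\'ES 69 (1989), 173--201.

\bibitem{Corlette} K. Corlette, \emph{Flat $G$-bundles with canonical metrics,} J. Differential Geom. 28 (1988), 361--382.

\bibitem{CS} K. Corlette and C. Simpson, \emph{On the classification of rank-two representations of quasiprojective fundamental groups,} Compos. Math. 144 (2008), 1271--1331.

\bibitem{Dumitrescu} S. Dumitrescu, \emph{Meromorphic almost rigid geometric structures,} in: Geometry, rigidity, and group actions, Univ. Chicago Press, 2011, 32--58.

\bibitem{Eberlein} P. Eberlein, \emph{Euclidean de Rham factor of a lattice of nonpositive curvature,} J. Differential Geom. 18 (1983), 209--220.

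\bibitem{Gauduchon} P. Gauduchon, \emph{Complex structures on compact conformal manifolds of negative type,} in: Complex analysis and geometry (Trento, 1993), Lecture Notes in Pure and Appl. Math. 173, Dekker, 1996, 201--212.

\bibitem{Gromov} M. Gromov, \emph{Rigid transformations groups,} in: G\'eom\'etrie diff\'erentielle (Paris, 1986), Travaux en Cours 33, Hermann, 1988, 65--139.

\bibitem{HL} L. Hern\'andez-Lamoneda, \emph{Curvature vs. almost Hermitian structures,} Geom. Dedicata 79 (2000), 205--218.

\bibitem{KYZ} G. Khan, B. Yang, and F. Zheng, \emph{The set of all orthogonal complex structures on the flat $6$-tori,} Adv. Math. 319 (2017), 451--471.

\bibitem{LS} R. Lafuente and J. Stanfield, \emph{Hermitian manifolds with flat Gauduchon connections,} arXiv:2204.08170.

\bibitem{LeBrun} C. LeBrun, \emph{Orthogonal complex structures on $S^6$,} Proc. Amer. Math. Soc. 101 (1987), 136--138.

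\bibitem{Morrey} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I,} Amer. J. Math. 80 (1958), 198--218.

\bibitem{OR} N. O'Brian and J. Rawnsley, \emph{Twistor spaces,} Ann. Global Anal. Geom. 3 (1985), 29--58.

\bibitem{Pontecorvo} M. Pontecorvo, \emph{Uniformization of conformally flat Hermitian surfaces,} Differential Geom. Appl. 2 (1992), 295--305.

\bibitem{Rosenlicht} M. Rosenlicht, \emph{A remark on quotient spaces,} An. Acad. Brasil. Ci. 35 (1963), 487--489.

\bibitem{Salamon} S. Salamon, \emph{Orthogonal complex structures,} in: Differential geometry and applications (Brno, 1995), Masaryk Univ., 1996, 103--117.

\bibitem{Simpson} C. Simpson, \emph{Higgs bundles and local systems,} Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem{Ueno} K. Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces,} Lecture Notes in Math. 439, Springer, 1975.

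\bibitem{WYZ} Q. Wang, S.-T. Yau, and F. Zheng, \emph{Orthogonal complex structures on flat tori,} arXiv:2609.08238.

\bibitem{YZ} B. Yang and F. Zheng, \emph{On curvature tensors of Hermitian manifolds,} Comm. Anal. Geom. 26 (2018), no. 5.

\bibitem{ZZ} Q. Zhao and F. Zheng, \emph{On Gauduchon K\"ahler-like manifolds,} arXiv:2108.08181.

\end{thebibliography}

\end{document}
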